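# Exact and Time-Optimal Cooling of the Quantum Ising Chain through Engineered Dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auxiliary qubits that are repeatedly reset can cool a many-body system to its ground state. We determine how fast this can be done for the transverse-field Ising chain when its Floquet circuit is fixed and auxiliaries are attached at only a few local ports. For $L$ qubits and $M$ ports, the optimal number of cycles for preparing the critical ground state from an arbitrary initial state is $\Theta(L+L^2/M^2)$. About $\sqrt L$ ports therefore reach the linear scaling set by causality. With one auxiliary at one end, we obtain a fidelity of exactly 1 after $O(L^2\log L)$ cycles and $L$ resets, the smallest possible number of resets. The best earlier guarantee for boundary cooling was approximate convergence in time $O(L^3\log L)$. The results are analytical and assume ideal gates.

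---

Engineered dissipation prepares a quantum state by making it the attractor of an open-system evolution [1]. The input need not be known, and old errors are eventually forgotten. The cost of the method is set by how long cooling takes and by how much of the system must be connected to a reservoir.

Mi *et al.* [2] cooled the transverse-field Ising model (TFIM) on a superconducting processor by resetting auxiliary qubits. At the critical point they reported a ground-state fidelity of 0.86 for 18 qubits, using about 0.4 auxiliaries per qubit. This value follows a classical purification of the data, and the unpurified fidelity decays exponentially with size. Even without noise, their protocol leaves residual quasiparticles. In the antiferromagnetic phase it produces a mixture of the two lowest states.

Later work suppressed the residual heating with modulated couplings [3] and filtered jump operators [4]. For boundary cooling of the TFIM, Zhan *et al.* [5] proved a mixing time $O(L^3\log L)$ in a continuous-time Lindblad model, before counting the cost of implementing the jump operators. In a study of small chains, a second boundary bath roughly doubled the cooling rate, while further baths added little [6]. Much faster protocols exist when the number of bath modes is comparable to the system size [7, 8]. To our knowledge, neither the optimal cooling time nor its dependence on the number of contacts has been established.

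In this article, we determine both. We construct a boundary protocol that converges exactly in finite time, and show that its duration is nearly optimal. We then extend it to many contacts and obtain matching upper and lower bounds at the critical point. Full proofs are given in the Supplementary Materials (SM).

We use the Hamiltonian and cycle unitary of Ref. [2], acting on qubits $Q_1,\dots,Q_L$:

$$
H=-g\sum_{j=1}^{L}Z_j+J\sum_{j=1}^{L-1}X_jX_{j+1},\qquad
U=e^{-\frac{i\pi J}{2}\sum_j X_jX_{j+1}}\,e^{\frac{i\pi g}{2}\sum_j Z_j}. \tag{1}
$$

We fix $g,J>0$ with $g+J<1$, which includes the experimental values. Unspecified constants depend only on $g$ and $J$. The ground state of $H$ is $|\psi_0\rangle$, and the fidelity of a state $\rho$ with a target $|\psi\rangle$ is $\mathcal F=\langle\psi|\rho|\psi\rangle$.

A *port* consists of one qubit or two adjacent qubits of the chain, together with its own auxiliaries. Different ports are disjoint, start uncorrelated, and communicate only through the chain. A *cycle* applies $U$ and then an arbitrary, possibly time-dependent, channel on each port.

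We begin with a single port at the end of the chain.

**Result 1 (exact cooling).** *Let $g\ge J$, and let $|\psi\rangle$ be any pure fermionic Gaussian state of the chain, such as $|\psi_0\rangle$. With $m\geq1$ auxiliaries attached to $Q_L$, a sequence of*

$$
T=O\!\left(L^2+\frac{L^2\log L}{m}\right) \tag{2}
$$

*cycles, containing $L$ single-qubit resets and otherwise unitary, maps every initial state exactly to $|\psi\rangle$. For $m=1$, the port gates in each cycle are one $Z$ rotation of the auxiliary and one $XX$ rotation between it and $Q_L$. The same holds for $g<J$ if the fixed gate $e^{-i\pi JX_1/2}$ is added to every cycle.*

The gates for $m=1$ are of the same type as those in $U$, and their angles follow from linear algebra on matrices of polynomial size. Since the target can be the ground state of $H$ itself, there is no Trotter error. In the antiferromagnetic phase, the protocol selects $|\psi_0\rangle$ from the nearly degenerate pair.

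The construction works backward from the target, whose $L$ quasiparticle modes must all be empty at the end. Each stage routes the vacuum of a freshly reset auxiliary into one linear combination of these modes. Some combinations are slow to reach, but we are free to choose. We show that all modes outside a subspace of dimension $O(L^2/\tau)$ can be reached exactly in $2\tau$ cycles. When $j$ modes remain, one of their combinations is therefore reachable in $O(L^2/j)$ cycles. Summing over $j$ gives $O(L^2\log L)$.

The routing imitates a longer chain through time-dependent end gates, an idea due to Haselgrove [9]. End gates and virtual extensions have been used to transfer states and to empty spin chains [10, 11], and Kay used linear constraints on an encoding to make transfer perfect [11]. Deriving exact control from decay is Russell's principle [12], and finite-time dissipative preparation was studied in Ref. [13]. The additions here are the count of slow directions and its use, one stage at a time, to reach an arbitrary Gaussian state with a single auxiliary.

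We next ask whether any protocol can do better.

**Result 2 (limits on cooling).** *Let the chain start maximally mixed, and let the target be any pure state. If $\ell$ consecutive qubits belong to no port, then after $T$ cycles*

$$
\mathcal F\le \tfrac12\left(1+C\sqrt T/\ell\right)^2 . \tag{3}
$$

*If the auxiliaries also start maximally mixed, and the protocol consists of unitaries and $R$ single-qubit resets, then $\mathcal F\le 2^{R-L}$.*

Result 1 thus uses the minimal number of resets. Its duration is optimal up to a logarithm for $m=1$, and up to a constant for $m=\lceil\log L\rceil$. The obstruction in Eq. (3) is a slow wave packet at the band edge. Such packets are familiar from boundary control of discretized waves [14], and quadratic control times were observed numerically for spin chains in Ref. [15].

We now turn to many ports. Let $T_\varepsilon(L,M)$ be the smallest number of cycles after which every initial state has fidelity at least $1-\varepsilon$ with $|\psi_0\rangle$. The minimum is taken over all protocols and all placements of at most $M$ ports.

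**Result 3 (optimal cooling time).** *Let $g=J$ and fix $0<\varepsilon<1/256$. For all sufficiently large $L$, uniformly in $M\geq 1$,*

$$
T_\varepsilon(L,M)=\Theta\!\left(L+\frac{L^2}{M^2}\right). \tag{4}
$$

*The upper bound needs $O(\log L\,\log(L/\varepsilon))$ auxiliaries per port. It holds with a constant independent of $\varepsilon$ whenever $\log L\,\log(L/\varepsilon)\le c\sqrt L$.*

The term $L^2/M^2$ is the time needed to remove the entropy between neighboring ports. The term $L$ is the time needed to build critical correlations across the chain, and follows from a light-cone argument [16]. To attain both, the ports cut the chain into segments. They first distribute the few entangled modes of the critical state, using the fast modes of each segment as a wire. They then cool all segments in parallel and insert the stored modes.

Equation (4) has a crossover at $M\sim\sqrt L$. Below it, doubling the number of ports shortens cooling about fourfold. Above it, further ports improve at most the constant. A vanishing density of auxiliaries, $O(\sqrt L\log^2L)$ in total, therefore gives the same linear scaling in cycles as the unitary algorithm of Ref. [17] has in depth. That algorithm needs programmable gates on every bond and a known pure input.

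Each protocol can be repeated periodically. Its output does not depend on its input, so faults from earlier periods are erased completely. Suppose each of the $N$ operations in one period fails independently with probability $p$. The fidelity at the end of every period is then at least $(1-p)^N(1-\varepsilon)$, however long the device has run.

This is not a fault-tolerance statement, and we do not claim a higher fidelity on the noisy device of Ref. [2]. The chain is near the target at the end of each period rather than throughout it. The angles depend on $g$, $J$ and $L$, and the proofs use integrability.

In summary, a single resettable qubit can cool the Ising chain exactly, and the optimal cooling time at criticality is given by Eq. (4). Whether a similar law holds for non-integrable chains, or for the two-dimensional model, remains open.

---

# Supplementary Materials

## S1. Single-particle dynamics of the Floquet chain

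### A. Majorana representation

Number the auxiliaries of an end port $L+1,L+2,\dots$, and define

$$
a_{2j-1}=\Big(\prod_{k<j}Z_k\Big)X_j,\qquad a_{2j}=\Big(\prod_{k<j}Z_k\Big)Y_j,\qquad a(v)=\sum_x v_xa_x .
$$

Then $Z_j=-ia_{2j-1}a_{2j}$ and $X_jX_{j+1}=-ia_{2j}a_{2j+1}$. A unitary $W$ generated by quadratic terms acts as $Wa(v)W^\dagger=a(Ov)$, where $O$ is a real rotation. Every rotation arises in this way.

Set $\alpha=\pi J$ and $\beta=\pi g$. Let $R_o(\theta)$ and $R_e(\theta)$ apply

$$
\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
$$

to the coordinate pairs $(2j-1,2j)$ and $(2j,2j+1)$ respectively, leaving unpaired coordinates fixed. The rotation associated with $U$ is $K_L=R_e(-\alpha)R_o(\beta)$ on $\mathbb R^{2L}$.

Let $K$ be the same product on the half-line $x\ge1$, and let $P$ project onto the first $2L$ coordinates. The two evolutions differ only through the pair $(2L,2L+1)$. With $e_x$ denoting basis vectors,

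$$
PKw-K_LPw\in\operatorname{span}(e_{2L})\quad\text{for every }w. \tag{S1}
$$

A complex subspace $\mathcal A$ is *isotropic* if $v^Tw=0$ for all $v,w\in\mathcal A$. A state $\rho$ is *empty on* $\mathcal A$ if $a(v)\rho=0$ for all $v\in\mathcal A$. An isotropic $\mathcal A\subset\mathbb C^{2L}$ of dimension $j$ defines $j$ fermion modes, whose annihilators have a common kernel of dimension $2^{L-j}$. The pure Gaussian states are the states determined in this way with $j=L$.

We use two further standard facts [18]. Projecting a Gaussian state onto the vacuum of some modes leaves it Gaussian. A mixed Gaussian state is a product over its natural modes.

### B. Escape of quasiparticles

**Lemma 1.** *For $g\ge J$ and all integers $L,\tau\ge1$, the Frobenius norm satisfies $\|PK^\tau P\|_F^2\le C_0L^2/\tau$.*

*Proof.* Write $K=R_e(-\frac\alpha2)\tilde KR_e(\frac\alpha2)$, where $\tilde K=R_e(-\frac\alpha2)R_o(\beta)R_e(-\frac\alpha2)$. The matrix $\Xi=\operatorname{diag}((-1)^x)$ reverses every rotation angle, so $\Xi\tilde K\Xi=\tilde K^T$. In blocks of even and odd coordinates, therefore,

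$$
\tilde K=\begin{pmatrix}B_e&-D^T\\ D&B_o\end{pmatrix},
$$

with $B_e$ and $B_o$ symmetric.

Let $u_j$ be the component on $e_{2j}$, with $u_0=0$. Put $c=\cos\frac\alpha2$ and $s=\sin\frac\alpha2$. Multiplying the three layers gives, for $j\ge1$,

$$
\begin{aligned}
(B_eu)_j&=\cos\alpha\cos\beta\,u_j-\tfrac12\sin\alpha\sin\beta\,(u_{j+1}+u_{j-1}),\\
(Du)_{2j+1}&=c^2\sin\beta\,u_{j+1}+\sin\alpha\cos\beta\,u_j-s^2\sin\beta\,u_{j-1},\\
(Du)_1&=c\sin\beta\,u_1 .
\end{aligned}\tag{S2}
$$

The sine transform diagonalizes $B_e=\cos\Phi$, with the dispersion relation of Ref. [2]:

$$
\cos\phi(q)=\cos\alpha\cos\beta-\sin\alpha\sin\beta\cos q,\qquad 0\le q\le\pi .
$$

Orthogonality of $\tilde K$ gives $D^TD=\sin^2\Phi$ and $B_oD=DB_e$. Since $\Phi$ has continuous spectrum, $D=\Omega\sin\Phi$ with $\Omega$ an isometry.

The equation $D^Tw=0$ is a three-term recurrence. Its characteristic roots are $\cot\frac\alpha2\cot\frac\beta2$ and $-\cot\frac\alpha2\tan\frac\beta2$. They are distinct, and both have modulus at least 1 because $\alpha+\beta<\pi$ and $\beta\ge\alpha$. There is thus no nonzero square-summable solution. Hence $\Omega$ is unitary and $B_o=\Omega\cos\Phi\,\Omega^T$.

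After identifying the two sublattices by $\Omega$, the operator $\tilde K$ is a rotation by $\Phi$. It follows that

$$
(\tilde K^\tau)_{xy}=\frac2\pi\int_0^\pi \zeta_x(q)\,\zeta_y(q)\,\gamma_{xy}(q)\,dq. \tag{S3}
$$

Here $\gamma_{xy}=\cos\tau\phi$ when $x-y$ is even, and $\gamma_{xy}=\pm\sin\tau\phi$ otherwise. By Eq. (S2),

$$
\zeta_{2j}=\sin jq,\qquad \zeta_{2j+1}=\frac{\operatorname{Im}[e^{ijq}d(q)]}{\sin\phi}\ \ (j\ge1),\qquad \zeta_1=\frac{c\sin\beta\sin q}{\sin\phi},
$$

where $d(q)=\sin\alpha\cos\beta+\sin\beta(\cos\alpha\cos q+i\sin q)$.

The functions $\phi$, $d/\sin\phi$ and $\sin q/\sin\phi$ are smooth on $[0,\pi]$. For $g>J$ this holds because $\sin\phi>0$. For $g=J$ we have $\sin(\phi/2)=\sin\alpha\cos(q/2)$. The only zero of $\sin\phi$ is then a simple zero at $q=\pi$, where $d$ and $\sin q$ also vanish.

Moreover, $\phi'=-\sin\alpha\sin\beta\sin q/\sin\phi$ vanishes only at $q=0$ and, if $g>J$, at $q=\pi$. At these points $\phi''\ne0$. So $[0,\pi]$ splits into finitely many intervals, on each of which $|\phi'|\ge c_1$ or $|\phi''|\ge c_1$, for some $c_1>0$.

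For $x,y\le2L+1$, Eq. (S3) is a sum of boundedly many integrals $\int A(q)e^{i(nq\pm\tau\phi)}dq$. Here $|n|\le2L$, and $A$ belongs to a fixed finite set of smooth functions.

Suppose $\tau\ge4L/c_1$. On intervals of the first kind, the phase has derivative at least $c_1\tau/2$ in modulus, and integration by parts gives $O(1/\tau)$. On intervals of the second kind we use van der Corput's lemma [19]: a phase with second derivative at least $\lambda$ in modulus gives an integral $O(\lambda^{-1/2}(\sup|A|+\int|A'|))$. Thus $|(K^\tau)_{xy}|=O(\tau^{-1/2})$ for $x,y\le2L$, and summing the squares proves the bound.

For $\tau<4L/c_1$, the trivial estimate $\|PK^\tau P\|_F^2\le2L$ suffices. ∎

## S2. Exact cooling from one end

### A. Loading and unloading modes

A *frame* is a real matrix with orthonormal columns. A sequence of cycles *loads* a $2L\times2n$ frame $F$ if its total rotation maps the $2n$ coordinate vectors of $n$ auxiliaries to the columns of $F$. It *unloads* $F$ if it maps those columns to the auxiliary coordinate vectors.

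**Lemma 2.** *For $g\ge J$ and every $\tau\ge1$, there is a subspace $\mathcal V_\tau\subset\mathbb R^{2L}$ of codimension at most $C_1L^2/\tau$ with the following property. Every frame with $2n$ columns in $\mathcal V_\tau$ can be loaded, and can be unloaded, in $2\tau$ unitary cycles using $n$ auxiliaries.*

*Proof.* Let $\Lambda=PK^{-\tau}P$, and let $\mathcal U\subset\mathbb R^{2L}$ be the spectral subspace on which $\Lambda^T\Lambda\le\frac12$. Its codimension is at most $2\|\Lambda\|_F^2$. The vectors $f$ with $f\in\mathcal U$ and $\Lambda f\in\mathcal U$ therefore form a subspace of codimension at most $4\|\Lambda\|_F^2$.

For such an $f$, take the inverse on $\mathcal U$ and define

$$
z=(1-\Lambda^T\Lambda)^{-1}\Lambda f,\qquad \xi=(1-K^\tau PK^{-\tau})z .
$$

Then $PK^{-\tau}\xi=0$ and $P\xi=\Lambda f$. The operator multiplying $z$ is an orthogonal projector, so

$$
\|\xi\|^2=z^T(1-\Lambda^T\Lambda)z\le2\|\Lambda f\|^2\le\|f\|^2 .
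$$

Consider the path

$$
p_t(f)=\begin{cases}PK^{t-\tau}\xi,&0\le t\le\tau,\\ PK^{t-2\tau}f,&\tau\le t\le2\tau.\end{cases} \tag{S4}
$$

The two expressions agree at $t=\tau$. The path is linear in $f$, runs from $0$ to $f$, and satisfies $\|p_t(f)\|\le\|f\|$. By Eq. (S1), the vectors $p_{t+1}$ and $K_Lp_t$ differ only in coordinate $2L$.

Apply $p_t$ to the columns of $F$ to obtain a matrix $F_t$. The norm bound gives $F_t^TF_t\le1$, so we may set $N_t=(1-F_t^TF_t)^{1/2}$. Note that $N_0=1$ and $N_{2\tau}=0$. The two matrices

$$
\begin{pmatrix}K_LF_t\\N_t\end{pmatrix},\qquad\begin{pmatrix}F_{t+1}\\N_{t+1}\end{pmatrix}
$$

are frames, and they agree in their first $2L-1$ rows. Their remaining $(2n+1)\times2n$ blocks therefore have the same Gram matrix, and are related by an orthogonal matrix $G_t$. We can take $\det G_t=1$, since some unit vector is orthogonal to all $2n$ columns and may be reflected freely.

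The rotation $G_t$ acts on $a_{2L},\dots,a_{2L+2n}$, so it is a gate on $Q_L$ and the auxiliaries. Applying it after $U$, for $t=0,\dots,2\tau-1$, loads $F$.

For unloading, construct the path with $K^{-1}$ in place of $K$ and read it backward. It runs from $f$ to $0$, and each step again has the form $Pw\mapsto PKw$. The gates are obtained as before. Let $\mathcal V_\tau$ be the intersection of the two subspaces. Lemma 1 gives the claim with $C_1=8C_0$. ∎

For $n=1$, Euler's decomposition of $G_t\in SO(3)$ consists of an auxiliary $Z$ rotation, an $XX$ rotation, and another auxiliary $Z$ rotation. The $Z$ rotations of consecutive cycles merge. This gives the gate set in Result 1.

### B. Removal of all quasiparticles

We show by induction on $j$ that, for every isotropic $\mathcal A\subset\mathbb C^{2L}$ of dimension $j$, a protocol with $j$ resets makes every initial state empty on $\mathcal A$. The case $j=0$ is trivial.

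Set $\tau=\lceil2C_1L^2/j\rceil$ and $n=\min(m,\lceil j/2\rceil)$. Then $\mathcal V_\tau$ has codimension at most $j/2$. Its complexification therefore contains orthonormal vectors $f_1,\dots,f_n\in\mathcal A$. By isotropy, the vectors $\sqrt2\operatorname{Re}f_k$ and $\sqrt2\operatorname{Im}f_k$ form a frame $F$ in $\mathcal V_\tau$.

Let $O$ be the rotation that loads $F$. It maps

$$
b_k=(e_{2L+2k-1}+ie_{2L+2k})/\sqrt2
$$

to $f_k$. The operator $a(b_k)$ annihilates every state in which auxiliary $k$ is in $|0\rangle$.

Now let $v\in\mathcal A$ be orthogonal to all $f_k$. Orthogonality gives $v^T\bar f_k=0$, and isotropy gives $v^Tf_k=0$. Hence $F^Tv=0$, which says that $O^{-1}v$ has no auxiliary component. The vectors $O^{-1}v$ thus form an isotropic subspace $\mathcal A'\subset\mathbb C^{2L}$ of dimension $j-n$.

The protocol has three steps:

1. Make the state empty on $\mathcal A'$, using the induction hypothesis.
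2. Reset the $n$ auxiliaries.
3. Load $F$.

The operators $a(v')$ with $v'\in\mathcal A'$ act only on the chain, so step 2 preserves emptiness on $\mathcal A'$. After step 2 the state is also empty on every $b_k$. After step 3 it is therefore empty on $\mathcal A$. No assumption on the initial state has been used. Taking $j=L$ prepares the target exactly.

A stage at dimension $j$ lasts at most $4C_1L^2/j+2$ cycles. While $j\ge2m$, the dimension falls by $m$ per stage, and these stages contribute at most $(\ln L)/m$ to $\sum1/j$. Afterwards it at least halves at each stage, contributing at most 2. Hence

$$
T\le4C_1L^2\left(2+\frac{\ln L}{m}\right)+2L ,
$$

which proves Result 1 for $g\ge J$.

### C. Antiferromagnetic phase

For $g<J$, introduce a fictitious qubit $Q_0$, placed first in the Jordan–Wigner order. Give it the bond gate $e^{-i\alpha X_0X_1/2}$ and no field. The operator $a_{-1}=X_0$ is conserved. The other Majorana operators evolve under $R_e(-\alpha)R_o(\beta)$ on $x\ge0$, where $R_e$ now includes the pair $(0,1)$.

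Shifting $x$ by one and conjugating by $\Xi$ turns this evolution into $R_o(\alpha)R_e(-\beta)$. Up to conjugation by one layer, this is $K$ with $g$ and $J$ interchanged. Lemma 1 therefore applies with a different constant, and Eq. (S1) still holds. The arguments of Secs. S2 A and B go through on the coordinates $0,\dots,2L$, since they never use that the number of chain coordinates is even.

The target's annihilators acquire only an invertible factor $Z_0$, so the chain ends in $|\psi\rangle$ for any state of $Q_0$. Choosing $X_0=+1$ replaces $Q_0$ by the gate $e^{-i\alpha X_1/2}$. This completes the proof of Result 1.

## S3. Lower bounds

### A. A slow observable between ports

We may assume that $\ell$ exceeds a fixed constant, since otherwise Eq. (3) follows by enlarging $C$.

Put $n=\ell-8$. Place the profile $\sin^2(\pi k/n)$, $0\le k\le n$, on consecutive even coordinates in the middle of the port-free stretch. Normalize it and apply $R_e(-\alpha/2)$ to obtain a unit vector $u$. On the vectors used below, $K$ and $K_L$ agree.

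The profile, extended by zero, has second differences $O(\ell^{-2})$ on $O(\ell)$ sites, and its norm is of order $\sqrt\ell$. Equation (S2), which holds for all $g$ and $J$, then gives

$$
(K+K^{-1})u=2\cos(\alpha+\beta)\,u+z,\qquad\|z\|=O(\ell^{-2}). \tag{S5}
$$

Let $\kappa=[1-(u^TKu)^2]^{1/2}$, which tends to $\sin(\alpha+\beta)>0$ for large $\ell$. Define

$$
\Gamma=\frac{i}{2\kappa}\,[a(u),a(Ku)] .
$$

This operator equals $ia(u)a(w)$ for a unit vector $w\perp u$. It is Hermitian and traceless, squares to 1, and is supported in the stretch.

Substituting $K^2u=2\cos(\alpha+\beta)Ku-u+Kz$ gives

$$
U\Gamma U^\dagger-\Gamma=\frac{i}{2\kappa}[a(Ku),a(Kz)] .
$$

The norm of this operator is at most $\|z\|/\kappa$. Port operations do not change $\langle\Gamma\rangle$ at all.

The maximally mixed state is the average of $\rho_\pm=(1\pm\Gamma)/2^L$. Let $\sigma_\pm$ be the corresponding outputs after $T$ cycles, and let $\Pi_\pm=(1\pm\Gamma)/2$. Then

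$$
\operatorname{Tr}(\Pi_\mp\sigma_\pm)\le\eta:=T\|z\|/(2\kappa)=O(T/\ell^2).
$$

For any unit vector $\psi$, the triangle inequality gives

$$
\|\sigma_\pm^{1/2}\psi\|\le\|\Pi_\pm\psi\|+\sqrt\eta\,\|\Pi_\mp\psi\| .
$$

Squaring and averaging over the sign yields $\mathcal F\le\frac12(1+\sqrt\eta)^2$, which is Eq. (3).

For $M\le\sqrt L$ and $L\geq16$, some port-free stretch has length $\ell\ge(L-2M)/(M+1)\ge L/(4M)$. In this range, $T_\varepsilon=\Omega(L^2/M^2)$.

### B. Number of resets

With $m$ auxiliaries, the initial density matrix has operator norm $2^{-L-m}$. Unitaries preserve this norm, and each single-qubit reset at most doubles it. The projector $|\psi\rangle\langle\psi|\otimes1$ has rank $2^m$. Hence $\mathcal F\le2^{R-L}$, which completes the proof of Result 2.

### C. Critical correlations

Write $H=\frac12\sum_{xy}h_{xy}a_xa_y$. The matrix $h$ is Hermitian and tridiagonal, with $h_{2j-1,2j}=ig$ and $h_{2j,2j+1}=-iJ$. The ground state satisfies $\langle a_xa_y\rangle=\delta_{xy}+(\operatorname{sgn}h)_{xy}$.

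At $g=J$, conjugation by $\operatorname{diag}(1,-i,1,-i,\dots)$ turns $h/g$ into the uniform hopping matrix. Its eigenvectors are proportional to $\sin[\pi\mu x/(2L+1)]$, with positive eigenvalues for $1\le\mu\le L$. Summing over them gives

$$
\langle a_{2j-1}a_{2k}\rangle=\frac{i(-1)^{k-j}}{2L+1}\left[\csc\frac{\pi(2k-2j+1)}{4L+2}+\csc\frac{\pi(2k+2j-1)}{4L+2}\right]. \tag{S6}
$$

For $j\le k$, both cosecants are at least 1.

Let $n=\lfloor L/3\rfloor$ and $\mathcal P=\prod_jZ_j$, and define

$$
A=\frac1{\sqrt n}\sum_{j\le n}(-1)^ja_{2j-1},\qquad B=\frac{i}{\sqrt n}\sum_{k>L-n}(-1)^ka_{2k}\,\mathcal P .
$$

Both operators are Hermitian and square to 1. They act on the first and last $n$ qubits respectively. Since $|\psi_0\rangle$ has definite parity, $\langle A\rangle=0$. Equation (S6) gives $|\langle AB\rangle|\ge2n/(2L+1)\ge\frac14$ for $L\ge10$.

In the Heisenberg picture, a cycle extends a support by at most two sites in each direction. For a product input and $T<L/12$, the output therefore satisfies $\langle AB\rangle=\langle A\rangle\langle B\rangle$.

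A fidelity of at least $1-\varepsilon$ implies that each of these expectation values is within $2\sqrt\varepsilon$ of its ground-state value. This forces $\frac14-2\sqrt\varepsilon\le2\sqrt\varepsilon$, that is, $\varepsilon\ge1/256$. For smaller $\varepsilon$ we conclude that $T_\varepsilon\ge L/12$.

For $M>\sqrt L$ we have $L^2/M^2<L$. Together with Sec. S3 A, this proves the lower bound in Eq. (4) for all $M$.

## S4. Cooling with many ports

Let $g=J$. We may assume $M\le\sqrt L$, by leaving surplus ports unused. Divide the chain into segments $S_1,\dots,S_M$ of lengths $\ell_p\in\{\ell,\ell+1\}$, where $\ell=\lfloor L/M\rfloor$.

Port $p<M$ contains the last qubit of $S_p$ and the first qubit of $S_{p+1}$. Port $M$ contains $Q_L$. In every cycle, each interior port first applies $e^{i\alpha XX/2}$ to its two qubits. This cancels their bond exactly, so each segment evolves under its own Floquet unitary.

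### A. Compression of the critical state

This step follows the standard truncation of matrix product states [21], in its Gaussian form [22].

The eigenvalues of $h$ have modulus between $g/L$ and $2g$. For the lower bound, note that they are the singular values of an $L\times L$ bidiagonal matrix whose inverse has entries of modulus at most $1/g$.

We use Zolotarev's theorem [20]. For $0<\lambda,\delta<\frac12$, the function $\operatorname{sgn}x$ is approximated within $\delta$ on $\lambda\le|x|\le1$ by a sum of $O(\log(1/\lambda)\log(1/\delta))$ simple fractions with non-real poles.

Across any cut, the off-diagonal block of a resolvent of a tridiagonal matrix has rank at most one. The off-diagonal block of $\operatorname{sgn}h$ therefore has at most $r=O(\log L\,\log(1/\delta))$ singular values above $\delta$. Choose $\delta=\sqrt\varepsilon\,L^{-3/2}$. The hypothesis of Result 3 then ensures $2r+2\le\ell$.

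Let $\nu_i\le\frac12$ be the occupations of the natural modes of the block $S_1\cup\dots\cup S_p$. Since $(\operatorname{sgn}h)^2=1$, the nonzero squared singular values above are the numbers $4\nu_i(1-\nu_i)\ge2\nu_i$. All but at most $r$ modes thus have $\nu_i\le\delta^2/2$.

Let $E_p$ project onto the vacuum of these nearly empty modes. It acts on the block, has rank at most $2^r$ there, and satisfies $\|(1-E_p)\psi_0\|\le\sqrt L\,\delta$. Telescoping gives

$$
\|\psi_0-E_1E_2\cdots E_{M-1}\psi_0\|\le M\sqrt L\,\delta\le\sqrt\varepsilon. \tag{S7}
$$

Let $\psi'$ be the normalized projected vector. It is Gaussian and has fidelity at least $1-\varepsilon$ with $\psi_0$. Its Schmidt rank across cut $p$ is at most $2^r$, because the projectors applied after $E_p$ act entirely to the left of that cut.

The reduced state of $\psi'$ on $S_p$ is consequently a Gaussian state of rank at most $2^{2r}$. It is empty on an isotropic subspace $\mathcal B_p$ of dimension $\ell_p-2r$, expressed in the segment's own Majorana operators. Let $\mathcal K_p$ be the common kernel of these annihilators. Then $\dim\mathcal K_p=2^{2r}$ and $\psi'\in\bigotimes_p\mathcal K_p$.

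### B. Insertion of a register into a segment

Give port $p$ a register of $2r$ auxiliaries. Let $F$ be a frame spanning the $4r$ real directions in the segment that are orthogonal to $\mathcal B_p$.

For $\tau>C_1\ell_p^2$, the subspace in Lemma 2 has codimension zero. So $F$ can be loaded in $O(\ell^2)$ cycles. Denote the resulting unitary by $W_p$ and its rotation by $O$.

As in Sec. S2 B, the subspace $O^{-1}\mathcal B_p$ has no register component. Extend it by an orthogonal subspace $\mathcal C$ to a maximal isotropic subspace of the segment. Let $\varphi_p$ be the corresponding Gaussian state.

The subspace $O\mathcal C$ is orthogonal to $F$, to $\mathcal B_p$ and to $\bar{\mathcal B}_p$, which together span the segment coordinates. It is therefore a maximal isotropic subspace of the register, and fixes a register state $\omega_p$. For every register input $\xi$, the state $W_p(\varphi_p\otimes\xi)$ is empty on both $\mathcal B_p$ and $O\mathcal C$. Hence

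$$
W_p(\varphi_p\otimes\xi)=(V_p\xi)\otimes\omega_p, \tag{S8}
$$

where $V_p$ is an isometry into $\mathcal K_p$. It is onto, because the dimensions agree.

Define the register state $\chi=\big(\bigotimes_pV_p^\dagger\big)\psi'$. It has the same Schmidt ranks as $\psi'$ across the cuts.

### C. Transfer between neighboring ports

The segment rotation commutes with the reflection $e_x\mapsto(-1)^xe_{2\ell_p+1-x}$. Lemma 2 therefore also holds at the left end, with the left auxiliaries placed first in the Jordan–Wigner order.

Take $\tau=\lceil2C_1\ell_p\rceil$. The subspaces associated with the two ends each have codimension at most $\ell_p/2$. Their intersection has dimension at least $\ell_p\ge2r+2$, so it contains a frame with $2r+2$ columns.

Load this frame from $r+1$ auxiliaries on the left, and unload it into $r+1$ auxiliaries on the right. This takes $O(\ell)$ cycles. It maps each left auxiliary Majorana operator to its right counterpart. Every parity-even operator on the left auxiliaries is thus mapped to the same operator on the right auxiliaries, since Jordan–Wigner strings cancel in even products.

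Encode $r$ qubits in the even-parity subspace of the $r+1$ auxiliaries. All logical operators are then even. The $r$ qubits are transferred exactly, together with their entanglement, whatever the state of the segment.

### D. The complete protocol

A state with Schmidt ranks at most $2^r$ can be generated sequentially, by local isometries that pass an $r$-qubit memory from each party to the next [23]. The protocol has three steps.

1. Reset the auxiliaries and generate $\chi$ in the registers from left to right, passing the memory as in Sec. S4 C. This takes $O(M\ell)=O(L)$ cycles.
2. In parallel, prepare each $\varphi_p$ by Result 1, using $\lceil\log\ell\rceil$ further auxiliaries per port. The registers are untouched. This takes $O(\ell^2)$ cycles.
3. Apply each $W_p$ immediately afterwards. This takes $O(\ell^2)$ cycles.

The start of step 2 is delayed where necessary, so that all segments finish together. By Eq. (S8), the chain ends in $\big(\bigotimes_pV_p\big)\chi=\psi'$ for every initial state.

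The total duration is $O(L+\ell^2)=O(L+L^2/M^2)$. Each port uses $O(r)=O(\log L\,\log(L/\varepsilon))$ auxiliaries, and its operations act only on these and on at most two chain qubits. Together with Eq. (S7) and Sec. S3, this proves Result 3. ∎
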